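\documentclass[12pt]{scrartcl}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{assu}{Assumption}
\newtheorem{defi}{Definition}[section]
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[defi]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{A Short Proof of the Strong Invariance Principle for $U$-Processes and $U$-Quantile Processes of Dependent Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wendler showed that the empirical $U$-process of a strongly mixing or near epoch dependent sequence can be approximated almost surely by a Gaussian process, and carried this over to $U$-quantiles and generalized linear statistics. We give a short, self-contained proof of all four of his theorems. The Gaussian process is obtained from ordinary Kantorovich--Rubinstein duality, applied to the whole sequence of block sums at once. The degenerate part is bounded by sorting pairs of observations according to their lag. No assumption is added, and the error $\log^{-1/3840}n$ improves to $n^{-1/606}$.
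\end{abstract}

\section{Introduction}

\subsection*{$U$-Statistics and the Empirical $U$-Process}

Let $(X_n)_{n\in\N}$ be a strictly stationary sequence of real random variables, and let $X,Y$ be independent copies of $X_1$. Averaging a symmetric function over all pairs of observations gives a $U$-statistic. Its asymptotic normality is due to Hoeffding \cite{hoef} for independent data, and to Yoshihara \cite{yosh}, Denker and Keller \cite{denk} and Dehling and Wendler \cite{dw1} under various kinds of weak dependence.

A kernel with a real parameter produces a process. Dehling, Denker and Philipp \cite{ddp} found a strong approximation of this process under independence, and Borovkova, Burton and Dehling \cite{boro} proved weak convergence for functionals of absolutely regular sequences. The strong invariance principle under dependence is the main theorem of Wendler \cite{wend}. Our aim is a simpler proof of it and of the other theorems in that paper.

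\begin{defi}
Let $h:\R^3\to\R$ be measurable with $h(x,y,t)=h(y,x,t)$. The $U$-distribution function and its empirical version are
\[
U(t)=Eh(X,Y,t),\qquad U_n(t)=\frac{2}{n(n-1)}\sum_{1\le i<j\le n}h(X_i,X_j,t).
\]
\end{defi}

Put $h_1(x,t)=Eh(x,Y,t)-U(t)$ and $h_2(x,y,t)=h(x,y,t)-h_1(x,t)-h_1(y,t)-U(t)$, so that $Eh_2(x,Y,t)=0$ for every $x$. With
\[
\xi_i(t)=2h_1(X_i,t),\qquad S_n(t)=\sum_{i=1}^n\xi_i(t),\qquad Q_n(t)=\sum_{1\le i<j\le n}h_2(X_i,X_j,t),
\]
Hoeffding's decomposition into a linear and a degenerate part reads
\begin{equation}\label{hoeffding}
n(U_n-U)=S_n+\frac{2}{n-1}Q_n\qquad(n\ge2).
\end{equation}
The conditions on the kernel are those of \cite{wend}. The second is the variation condition of \cite{denk}.

\begin{assu}\label{a1}
For all $x,y$, the function $t\mapsto h(x,y,t)$ is non-decreasing, with limit $0$ at $-\infty$ and limit $1$ at $+\infty$. The function $U$ is continuous.
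\end{assu}

\begin{assu}\label{a2}
There is a constant $L$ such that $E\,\Omega_{\epsilon,t}(X,Y)\le L\epsilon$ for all $t\in\R$ and $\epsilon>0$, where $\Omega_{\epsilon,t}(x,y)$ is the supremum of $|h(x',y',t)-h(x,y,t)|$ over all $(x',y')$ within Euclidean distance $\epsilon$ of $(x,y)$.
\end{assu}

\subsection*{Empirical $U$-Quantiles and $GL$-Statistics}

For $0<p<1$ let $t_p=U^{-1}(p)=\inf\{t:U(t)\ge p\}$ and $U_n^{-1}(p)=\inf\{t:U_n(t)\ge p\}$. For $n=0,1$ we set $U_n=U_n^{-1}=0$.

\begin{exa}
If $h(x,y,t)$ is the indicator of $|x-y|\le t$, then $U_n^{-1}(1/4)$ is, up to normalization, the scale estimator of Rousseeuw and Croux \cite{rous}. Assumptions \ref{a1} and \ref{a2} hold when $|X-Y|$ has a bounded density.
\end{exa}

The results on quantiles require some smoothness of $U$.

\begin{assu}\label{a3}
On an interval $[C_1,C_2]$, the derivative $u=U'$ exists and is bounded away from $0$ and $\infty$. Moreover, $U(t')-U(t)-u(t)(t'-t)=O(|t'-t|^{5/4})$ uniformly for $t,t'\in[C_1,C_2]$.
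\end{assu}

We fix a compact interval $I\subset(U(C_1),U(C_2))$. Following Bahadur \cite{baha}, one compares the quantile with its linearization, leaving the remainder
\[
R_n(p)=U_n^{-1}(p)-t_p-\frac{p-U_n(t_p)}{u(t_p)},\qquad p\in I.
\]

\begin{defi}
Let $\mu(dp)=J(p)\,dp+\sum_jb_j\delta_{p_j}(dp)$, where $J$ is bounded and measurable on $I$, the sum is finite, $b_j\in\R$ and $p_j\in I$. Write $T(f)=\int_If\,d\mu$. Then $T_n=T(U_n^{-1})$ is a generalized linear statistic, or $GL$-statistic.
\end{defi}

This class was introduced by Serfling \cite{serf}. For kernels with more than two arguments under dependence, see \cite{ffw,fisc}.

\subsection*{Dependent Sequences of Random Variables}

For $\sigma$-fields $\mathcal A,\mathcal B$, let $\alpha(\mathcal A,\mathcal B)$ be the supremum of $|P(A\cap B)-P(A)P(B)|$ over $A\in\mathcal A$ and $B\in\mathcal B$. Given a sequence $(Z_i)_{i\in\Z}$, put $\F_v=\sigma(Z_i:i\le v)$ and $\alpha(k)=\sup_v\alpha(\F_v,\sigma(Z_i:i\ge v+k))$. A single condition will cover both settings of \cite{wend}.

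\begin{assu}\label{a4}
There are $\theta\ge6$, a constant $C$, a sequence $(Z_i)_{i\in\Z}$ and $\sigma(Z_{i-l},\dots,Z_{i+l})$-measurable random variables $X_i^{(l)}$ such that, for all $i,k,l\ge1$ and $x>0$,
\[
\alpha(k)\le Ck^{-\max\{8,\theta\}},\qquad E|X_i-X_i^{(l)}|\le Cl^{-2\theta},\qquad P(|X_1|>x)\le Cx^{-1/5}.
\]
\end{assu}

Throughout, $\gamma=1-2/\theta\in[2/3,1)$. The two settings of \cite{wend} are as follows.
\begin{enumerate}
\item $(X_n)$ is strongly mixing with rate $O(k^{-\alpha})$, $\alpha\ge8$, and $E|X_1|^r<\infty$ for some $r>1/5$. Take $Z_i=X_i^{(l)}=X_i$, with $Z_i=0$ for $i\le0$, and $\theta=\alpha$. Then $\gamma=(\alpha-2)/\alpha$, as in \cite{wend}.
\item $(X_n)$ is $L^1$ near epoch dependent on a jointly stationary, absolutely regular sequence $(Z_i)$ with mixing rate $O(k^{-\beta})$, $\beta\ge8$. This means that $X_1$ is integrable and that $X_i^{(l)}=E[X_i\mid Z_{i-l},\dots,Z_{i+l}]$ approximates $X_i$ in $L^1$. The error is assumed to be $O(l^{-a})$ with $a=\max\{\beta+3,12\}$. Take $\theta=a/2\in[6,\beta]$, and recall that $\alpha(k)$ is at most the absolute regularity coefficient. Here $\gamma=1-4/a$ exceeds the exponent $(\beta-3)/(\beta+1)$ of \cite{wend}.
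\end{enumerate}

\subsection*{Kiefer--M\"uller Processes}

The approximating process is Gaussian with independent increments in time, as in Kiefer's theorem \cite{kief} for the ordinary empirical process. Berkes and Philipp \cite{berk} extended that theorem to mixing data with a logarithmic rate, and Yoshihara \cite{yos2} relaxed their mixing condition. The proof in \cite{wend}, the only one known to us for $U$-processes in this setting, describes how to modify the proof of Berkes and Philipp and takes its moment bounds from \cite{dw2,wen2}.

The work closest to our treatment of the linear part is that of Dedecker, Merlev\`ede and Rio \cite{dmr}. For indicators of half-lines, under a different dependence condition, they obtain a polynomial rate by combining Lindeberg's method with a conditional Kantorovich--Rubinstein theorem, applied block after block. We owe the pairing of duality with Lindeberg's method to them. Couplings based on smoothing and replacement go back to Yurinskii \cite{yuri}, and the use of blocks and grids to \cite{berk}. Three things make the present proof short.
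\begin{enumerate}
\item We apply the unconditional duality theorem to all blocks together, in a weighted $\ell^1$ norm. This removes the inductive construction, the conditional coupling theorems and all estimates of characteristic functions. Singular covariances need no separate treatment.
\item We sort the pairs in $Q_n$ by the dyadic size of their lag. One covariance bound then serves both kinds of dependence. Continuity of $h$ under the joint law of neighbouring observations is never needed.
\item One oscillation bound handles the discretization, the fluctuations within blocks and the Bahadur representation. The last needs neither a law of the iterated logarithm nor a lemma on inverse functions.
\end{enumerate}

\section{Main Results}

\subsection*{Empirical $U$-Process}

The covariance function is given by the series
\[
\Gamma(t,t')=E\xi_1(t)\xi_1(t')+\sum_{k\ge2}\bigl(E\xi_1(t)\xi_k(t')+E\xi_k(t)\xi_1(t')\bigr),
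\]
which converges absolutely by Lemma \ref{cov} below. Gaussian processes are constructed on an enlargement of the probability space. Theorems \ref{t1}--\ref{t4} contain the theorems with the same numbers in \cite{wend}.

\begin{theo}\label{t1}
Suppose that Assumptions \ref{a1}, \ref{a2} and \ref{a4} hold. There is a centered Gaussian process $(K(t,s))_{t\in\R,s\ge0}$ with $EK(t,s)K(t',s')=\min\{s,s'\}\Gamma(t,t')$ such that, almost surely,
\[
\sup_{t\in\R,\ s\in[0,1]}\frac1{\sqrt n}\Bigl|\lfloor ns\rfloor\bigl(U_{\lfloor ns\rfloor}(t)-U(t)\bigr)-K(t,ns)\Bigr|=O(n^{-1/606}).
\]
\end{theo}

We have not tried to optimize the exponent.

\subsection*{Generalized Bahadur Representation}

\begin{theo}\label{t2}
Suppose that Assumptions \ref{a1}--\ref{a4} hold. Then, almost surely,
\[
\sup_{p\in I,\ s\in[0,1]}\frac{\lfloor ns\rfloor}{\sqrt n}|R_{\lfloor ns\rfloor}(p)|=O(n^{-\gamma/8}\log^{1/2}n).
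\]
\end{theo}

\subsection*{Empirical $U$-Quantiles and $GL$-Statistics}

Write $\Gamma'(p,p')=\Gamma(t_p,t_{p'})/(u(t_p)u(t_{p'}))$.

\begin{theo}\label{t3}
Suppose that Assumptions \ref{a1}--\ref{a4} hold. There is a centered Gaussian process $(K'(p,s))_{p\in I,s\ge0}$ with covariance $\min\{s,s'\}\Gamma'(p,p')$ such that, almost surely,
\[
\sup_{p\in I,\ s\in[0,1]}\frac1{\sqrt n}\Bigl|\lfloor ns\rfloor\bigl(U^{-1}_{\lfloor ns\rfloor}(p)-t_p\bigr)-K'(p,ns)\Bigr|=O(n^{-1/606}).
\]
\end{theo}

\begin{theo}\label{t4}
Suppose that Assumptions \ref{a1}--\ref{a4} hold, and let $\sigma^2=\iint\Gamma'\,d\mu\,d\mu$. There is a standard Brownian motion $B$ such that, almost surely,
\[
\sup_{s\in[0,1]}\frac1{\sqrt n}\Bigl|\lfloor ns\rfloor\bigl(T_{\lfloor ns\rfloor}-T(U^{-1})\bigr)-\sigma B(ns)\Bigr|=O(n^{-1/606}).
\]
\end{theo}

The functional central limit theorems and laws of the iterated logarithm in \cite{wend} are corollaries of these approximations, and their derivation is unchanged.

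\section{Preliminary Results}

Assumptions \ref{a1}, \ref{a2} and \ref{a4} are in force in this section, and $C$ stands for constants that depend only on them. We write $\|\cdot\|_q$ for $L^q$ norms, $q=1,2,4$, and $\|\cdot\|_\infty$ for the supremum over $t$. Probability spaces are completed, so that the suprema below are measurable. Besides textbook probability, we use three classical facts.
\begin{itemize}
\item[(F1)] If $V$ is $\mathcal A$-measurable, $W$ is $\mathcal B$-measurable and $|V|,|W|\le1$, then $|\cov(V,W)|\le4\alpha(\mathcal A,\mathcal B)$; see \cite{ibra}.
\item[(F2)] Khintchine's inequality: for finitely many reals $\lambda_a$ and independent symmetric signs $e_a$, we have $(\sum\lambda_a^2)^{1/2}\le\sqrt2\,E|\sum e_a\lambda_a|$; see \cite{szar}.
\item[(F3)] Kantorovich--Rubinstein duality: for integrable random vectors $V,G$ in a finite-dimensional normed space, the infimum of $E\|V-G\|$ over all couplings equals the supremum of $|Ef(V)-Ef(G)|$ over all $1$-Lipschitz $f$; see \cite[Section 11.8]{dudl}.
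\end{itemize}

We let $t$ range over $[-\infty,\infty]$, extending $h$ by its limits. Set $t_0=-\infty$ and $t_1=\infty$. Then $U(t_p)=p$ for all $p\in[0,1]$. We use the grids and the seminorms
\[
\T_d=\{t_{j/d}:0\le j\le d\},\qquad \omega(f,\delta)=\sup\{|f(t)-f(t')|:|U(t)-U(t')|\le\delta\}.
\]
Note that $\|f\|_\infty\le\omega(f,1)$ if $f(-\infty)=0$, as is the case for $f=S_n$. Also $|\xi_i|\le2$, $|h_2|\le2$, and $\xi_i+2U$ is non-decreasing.

If $|x-x'|\le\epsilon$, then $|h_1(x,t)-h_1(x',t)|\le E\,\Omega_{\epsilon,t}(x,Y)$. This has two consequences. First, $h_2$ satisfies Assumption \ref{a2} with constant $3L$. Second, for $\xi_i^{(l)}(t)=2h_1(X_i^{(l)},t)$ and $\epsilon=l^{-\theta}$,
\begin{equation}\label{ned}
\|\xi_i(t)-\xi_i^{(l)}(t)\|_1\le2L\epsilon+2P(|X_i-X_i^{(l)}|>\epsilon)\le Cl^{-\theta}.
\end{equation}

\begin{lem}\label{cov}
Let $A$ and $A'$ be products of at most three factors $\xi_i(t)$, with arbitrary arguments $t$, where $i\le v$ in $A$ and $i\ge v+m$ in $A'$, $m\ge0$. If $W$ is $\F_v$-measurable and $|W|\le2$, then
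\[
|\cov(WA,A')|\le C(1+m)^{-\theta}.
\]
\end{lem}

\begin{proof}
We may assume $l=\lfloor m/3\rfloor\ge1$. By \eqref{ned}, replacing every $\xi_i$ by $\xi_i^{(l)}$ changes the covariance by at most $Cl^{-\theta}$. By (F1), the new covariance is at most $C\alpha(l)$ in absolute value.
\end{proof}

In particular, the series $\Gamma$ converges absolutely, and stationarity gives
\begin{equation}\label{gamma}
|ES_n(t)S_n(t')-n\Gamma(t,t')|\le C\sum_{m\ge1}m(1+m)^{-\theta}\le C.
\end{equation}
The next two lemmas use standard devices: cutting a product at its largest gap (see e.g.\ \cite{douk}), and the dyadic decomposition of Rademacher and Menshov.

\begin{lem}\label{four}
If $\frac12n^{-2/3}\le\delta\le1$ and $|U(t)-U(t')|\le\delta$, then
\[
\|S_n(t)-S_n(t')\|_4\le Cn^{1/2}\delta^{(1+\gamma)/4}.
\]
\end{lem}

\begin{proof}
The variables $\eta_i=\xi_i(t)-\xi_i(t')$ are centered and bounded, and $E|\eta_i|\le4\delta$ by monotonicity. Put $c(m)=\min\{\delta,(1+m)^{-\theta}\}$. By Lemma \ref{cov}, two products of at most three $\eta_i$, separated by a gap $m$, have covariance at most $Cc(m)$ in absolute value. Let $i_1\le\dots\le i_4$ have largest consecutive gap $m$. Cutting at that gap yields
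\[
|E\eta_{i_1}\eta_{i_2}\eta_{i_3}\eta_{i_4}|\le Cc(m)+Cc(i_2-i_1)c(i_4-i_3).
\]
At most $3n(m+1)^2$ quadruples have largest gap $m$. Hence
\[
E\Bigl(\sum_{i\le n}\eta_i\Bigr)^4\le Cn\sum_{m\ge0}(m+1)^2c(m)+Cn^2\Bigl(\sum_{m\ge0}c(m)\Bigr)^2\le Cn\delta^{1-3/\theta}+Cn^2\delta^{2-2/\theta}.
\]
The second term dominates, since $n\delta^{1+1/\theta}\ge n\delta^{7/6}\ge1/4$. Finally, $2-2/\theta=1+\gamma$.
\end{proof}

\begin{lem}\label{dyadic}
Let $N=2^b$, let $x_1,\dots,x_N$ be random elements of a vector space, and let $\rho$ be a seminorm. If $\|\rho(\sum_{i\in H}x_i)\|_q\le c_l$ for all intervals $H$ of $2^l$ indices, $0\le l\le b$, then
\[
\Bigl\|\max_{n\le N}\rho(x_1+\dots+x_n)\Bigr\|_q\le\sum_{l=0}^b2^{(b-l)/q}c_l.
\]
\end{lem}

\begin{proof}
The set $\{1,\dots,n\}$ is a disjoint union of dyadic intervals, at most one of each length. The maximum over the $2^{b-l}$ dyadic intervals of length $2^l$ has $L^q$ norm at most $2^{(b-l)/q}c_l$.
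\end{proof}

By \eqref{gamma} and Lemma \ref{four}, $\Gamma$ is positive semidefinite and
\begin{equation}\label{holder}
\Gamma(t,t)-2\Gamma(t,t')+\Gamma(t',t')\le C|U(t)-U(t')|^{(1+\gamma)/2}.
\end{equation}
Thus $\Gamma(t,t')$ depends only on $U(t)$ and $U(t')$. Kolmogorov's criterion provides a continuous centered Gaussian process $K^*$ on $[0,1]\times[0,\infty)$ with covariance $\min\{s,s'\}\Gamma(t_p,t_{p'})$. The process $K(t,s)=K^*(U(t),s)$ has the covariance required in Theorem \ref{t1}, and $K(-\infty,\cdot)=0$. Its joint law with the data will be chosen in Proposition \ref{linear}.

\begin{lem}\label{modulus}
For $n^{-2/3}\le\delta\le1$,
\[
\Bigl\|\max_{j\le n}\omega(S_j,\delta)\Bigr\|_4+\Bigl\|\sup_{s\le n}\omega(K(\cdot,s),\delta)\Bigr\|_4\le Cn^{1/2}\delta^{\gamma/4}.
\]
\end{lem}

\begin{proof}
Let $\pi_lt$ be the largest point of $\T_{2^l}$ not exceeding $t$, and let $D_l(f)$ be the largest absolute increment of $f$ between neighbours in $\T_{2^l}$. The points $\pi_lt$ and $\pi_{l+1}t$ are equal or are neighbours in $\T_{2^{l+1}}$. If $|U(t)-U(t')|\le2^{-l}$, then $\pi_lt$ and $\pi_lt'$ are at most two steps apart in $\T_{2^l}$. So for $l\le b$,
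\begin{equation}\label{chain}
\omega(f,2^{-l})\le2\sum_{j=l}^bD_j(f)+2\|f-f\circ\pi_b\|_\infty.
\end{equation}

Take $f=S_n$ and $n^{2/3}\le2^b<2n^{2/3}$. As $S_n+2nU$ is non-decreasing, we have $\|f-f\circ\pi_b\|_\infty\le D_b(f)+2n^{1/3}$. Summing the fourth moments from Lemma \ref{four} over the $2^j$ cells gives $\|D_j(f)\|_4\le Cn^{1/2}2^{-j\gamma/4}$ for $j\le b$. For any $\delta\in(0,1]$, use \eqref{chain} with the largest $l\le b$ such that $2^{-l}\ge\delta$. Since $1/2-\gamma/6>1/3$, we obtain
\[
\|\omega(S_n,\delta)\|_4\le C\bigl(n^{1/2}\delta^{\gamma/4}+n^{1/2-\gamma/6}\bigr)\qquad\text{for all }n\ge1.
\]
Both exponents of $n$ exceed $1/4$. Therefore Lemma \ref{dyadic} with $q=4$, together with stationarity, gives the same bound for $\max_{j\le n}\omega(S_j,\delta)$. For $\delta\ge n^{-2/3}$ the first term dominates.

For $f=K(\cdot,1)$, \eqref{holder} gives $\|D_j(f)\|_4\le C2^{-j\gamma/4}$ for all $j$, and the last term of \eqref{chain} tends to $0$ as $b\to\infty$. So $\|\omega(f,\delta)\|_4\le C\delta^{\gamma/4}$. The claim follows by Brownian scaling and Doob's inequality for the submartingale $s\mapsto\omega(K(\cdot,s),\delta)$.
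\end{proof}

Next we replace sums over intervals by martingale differences, in the spirit of Gordin \cite{gord}.

\begin{lem}\label{mart}
For $v\ge0$ and $m\ge1$, let $\Sigma=S_{v+m}-S_v$ and $M(t)=E[\Sigma(t)|\F_{v+m}]-E[\Sigma(t)|\F_v]$. Then, for all $t,t'$,
\[
\|\Sigma(t)-M(t)\|_2\le C,\qquad \|M(t)\|_4\le C\sqrt m,
\]
\[
\bigl\|E[M(t)M(t')|\F_v]-m\Gamma(t,t')\bigr\|_1\le C\sqrt m.
\]
\end{lem}

\begin{proof}
Let $v<i\le v+m$. By \eqref{ned} and Lemma \ref{cov} respectively,
\begin{align*}
\|\xi_i(t)-E[\xi_i(t)|\F_{v+m}]\|_2^2&\le C(1+v+m-i)^{-\theta},\\
\|E[\xi_i(t)|\F_v]\|_2^2=\cov\bigl(E[\xi_i(t)|\F_v],\xi_i(t)\bigr)&\le C(i-v)^{-\theta}.
\end{align*}
Summing the square roots over $i$ proves the first bound. The second follows from Lemma \ref{four} with $t'=-\infty$ and $\delta=1$.

By these two bounds, $\|M(t)M(t')-\Sigma(t)\Sigma(t')\|_1\le C\sqrt m$. In view of \eqref{gamma}, it remains to show that $|\cov(W,\Sigma(t)\Sigma(t'))|\le C$ for all $\F_v$-measurable $W$ with $|W|\le1$. For $v<i\le j$, one of the gaps $i-v$ and $j-i$ is at least $(j-v)/2$. Apply Lemma \ref{cov} at that gap; in the second case apply it to both $EW\xi_i(t)\xi_j(t')$ and $E\xi_i(t)\xi_j(t')$. This gives
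\[
|\cov(W,\xi_i(t)\xi_j(t'))|\le C(j-v)^{-\theta},
\]
which is summable over $v<i\le j$. The terms with $i>j$ are symmetric.
\end{proof}

\begin{prop}\label{linear}
The process $K$ can be defined on an enlargement of the probability space in such a way that, almost surely,
\[
\sup_{0\le s\le n}\|S_{\lfloor s\rfloor}-K(\cdot,s)\|_\infty=O(n^{1/2-1/606}).
\]
\end{prop}

\begin{proof}
Let $n_k=\sum_{j=1}^kj^{100}$ and $w_k=k^{-50-1/3}$. Call $(n_{k-1},n_k]$ the $k$-th block. Let $V_k$ and $G_k$ in $\R^{k^6}$ consist of the values of $S_{n_k}-S_{n_{k-1}}$ and of $K(\cdot,n_k)-K(\cdot,n_{k-1})$ on $\T_{k^6}\setminus\{-\infty\}$. We write $|\cdot|$ for the Euclidean norm. The goal of the first two steps is a coupling with
\begin{equation}\label{cost}
E\sum_{k\ge1}w_k|V_k-G_k|<\infty.
\end{equation}

\emph{Step 1: replacement.} Let $f(x_1,\dots,x_\kappa)$ be $1$-Lipschitz for the norm $\sum_{k\le\kappa}w_k|x_k|$. We claim that
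\begin{equation}\label{dual}
|Ef(V_1,\dots,V_\kappa)-Ef(G_1,\dots,G_\kappa)|\le C\sum_{k\ge1}w_kk^{49}<\infty,
\end{equation}
with $C$ independent of $f$ and $\kappa$. For this step, take $K$ independent of $(X_i)$ and $(Z_i)$.

With independent standard normal vectors $\zeta_k\in\R^{k^6}$, put $\tilde f(x)=Ef((x_k+k^{46}\zeta_k)_{k\le\kappa})$. Then $|f-\tilde f|\le\sum_kw_kk^{49}$, so it suffices to prove \eqref{dual} for $\tilde f$. This function is $1$-Lipschitz and smooth. Let one derivative fall on $f$ and the others on the normal density. For unit vectors $y,y'$ in the $k$-th variable, this gives
\begin{equation}\label{deriv}
|\partial_y\partial_{y'}\tilde f|\le w_kk^{-46},\qquad|\partial_y^3\tilde f|\le2w_kk^{-92}.
\end{equation}

Cut the $k$-th block into $k^{40}$ pieces $(v,v+m]$ of length $m=k^{60}$. To each piece attach two vectors in $\R^{k^6}$: the values $M$ of the function from Lemma \ref{mart} on the grid of the block, and the values $G$ of $K(\cdot,v+m)-K(\cdot,v)$ on that grid. The vectors $G$ of the block add up to $G_k$. By Lemma \ref{mart}, the sum of its vectors $M$ differs from $V_k$ by at most $Ck^{40}k^3$ in mean. So we may replace each $V_k$ by this sum, at a total cost of $C\sum_kw_kk^{43}$.

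Now exchange $M$ for $G$ one piece at a time, starting with the last piece of block $\kappa$. The exchange at a piece $(v,v+m]$ of block $k$ changes the expectation of $\tilde f$ by $E\phi(G)-E\phi(M)$. Here $\phi(y)$ is obtained from $\tilde f$ by inserting the vectors $M$ for all earlier pieces, $y$ for the present piece and the vectors $G$ for all later pieces, and then integrating out the latter. Thus $\phi$ is an $\F_v$-measurable random function which obeys \eqref{deriv}.

Expand $\phi$ to second order at $0$. The constant terms cancel. The linear terms have mean zero, because $E[M|\F_v]=E[G|\F_v]=0$. The vector $G$ is independent of $\F_v$ and has covariances $m\Gamma(t,t')$. By Lemma \ref{mart}, the quadratic terms therefore contribute at most
\[
Cw_kk^{-46}(k^6)^2\sqrt m=Cw_kk^{-4}.
\]
The remainders contribute at most
\[
Cw_kk^{-92}\bigl(E|M|^3+E|G|^3\bigr)\le Cw_kk^{-92}(k^6m)^{3/2}=Cw_kk^7.
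\]
Summing over the $k^{40}$ pieces of block $k$ gives $Cw_kk^{47}$. This proves \eqref{dual}.

\emph{Step 2: duality.} By \eqref{dual} and (F3), for every $\kappa$ there is a coupling of $(V_k)_{k\le\kappa}$ and $(G_k)_{k\le\kappa}$ with $E\sum_{k\le\kappa}w_k|V_k-G_k|\le C$. Pad these finite sequences with zeros. The resulting laws are tight in the product topology, since each coordinate has a fixed law for large $\kappa$. Any weak limit point is a coupling of the two infinite sequences. It satisfies \eqref{cost}, because the sum there is non-negative and lower semicontinuous.

On an enlarged space, draw $(G_k)$ from its conditional law given $(V_k)$ under this coupling. Then draw $K^*$ from its conditional law given $(G_k)$. Both conditional laws exist, as all spaces involved are Polish.

\emph{Step 3: filling the gaps.} Let $\Delta_k=S_{n_k}-S_{n_{k-1}}-K(\cdot,n_k)+K(\cdot,n_{k-1})$. Then $\|\Delta_k\|_\infty\le|V_k-G_k|+\omega(\Delta_k,k^{-6})$. Lemma \ref{modulus} and $\gamma\ge2/3$ give $E\,\omega(\Delta_k,k^{-6})\le Ck^{49}$. Together with \eqref{cost}, this shows that $\sum_kw_k\|\Delta_k\|_\infty<\infty$ almost surely. Next, let
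\[
F_k=\sup_{n_{k-1}\le s\le n_k}\bigl(\|S_{\lfloor s\rfloor}-S_{n_{k-1}}\|_\infty+\|K(\cdot,s)-K(\cdot,n_{k-1})\|_\infty\bigr).
\]
Lemma \ref{modulus} with $\delta=1$ gives $\sum_kE(w_kF_k)^4\le C\sum_kk^{-4/3}<\infty$. Since $w_k$ decreases, almost surely
\[
\sup_{s\le n_k}\|S_{\lfloor s\rfloor}-K(\cdot,s)\|_\infty\le\frac1{w_k}\Bigl(\sum_jw_j\|\Delta_j\|_\infty+\sup_jw_jF_j\Bigr)=O(k^{151/3}).
\]
It remains to note that $n_k\sim k^{101}/101$ and $151/303=1/2-1/606$.
\end{proof}

We turn to the degenerate part. Decoupling an extreme index is the method of \cite{yosh,dw1,dw2}, and the use of Khintchine's inequality below is due to Bradley \cite{brad}. In the next lemma both pairs are required to have a large lag.

\begin{lem}\label{pairs}
Let $m\ge1$, and suppose that $j-i$, $j'-i'$ and $\max\{|i-i'|,|j-j'|\}$ are all at least $3m$. Then, for every $t$,
\[
|Eh_2(X_i,X_j,t)h_2(X_{i'},X_{j'},t)|\le Cm^{-2}.
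\]
\end{lem}

\begin{proof}
Write $g=h_2(\cdot,\cdot,t)$ and $\epsilon=m^{-2}$. The set $\mathcal X=\epsilon\Z\cap[-m^{10},m^{10}]$ has at most $3m^{12}$ elements. For each $k$, let $\hat X_k$ be the point of $\mathcal X$ nearest to $X_k^{(m)}$, the smaller one in case of a tie. By Assumption \ref{a4},
\begin{equation}\label{round}
P(|X_k-\hat X_k|>\epsilon)\le P(|X_k|>m^{10})+P(|X_k-X_k^{(m)}|>\epsilon/4)\le C\epsilon.
\end{equation}

One of the four indices is the largest or the smallest and is at distance at least $3m$ from the other three. By symmetry we may assume that it is $j$. Let $(X',\hat X')$ be a copy of $(X_j,\hat X_j)$ that is independent of everything else.

\emph{Decoupling.} Let $\phi(a)$, $a\in\mathcal X$, be $\F_{j-2m}$-measurable random variables bounded by $4$. Put $\lambda_a=P(\hat X_j=a|\F_{j-2m})-P(\hat X_j=a)$. For fixed signs $e_a$, applying (F1) to $e_{\hat X_j}$ and the sign of $\sum e_a\lambda_a$ gives $E|\sum e_a\lambda_a|\le4\alpha(m)$. By the Cauchy--Schwarz inequality and (F2),
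\begin{equation}\label{decouple}
|E\phi(\hat X_j)-E\phi(\hat X')|\le4E\sum_a|\lambda_a|\le Cm^6E\Bigl(\sum_a\lambda_a^2\Bigr)^{1/2}\le Cm^6\alpha(m)\le C\epsilon.
\end{equation}

\emph{Rounding.} For $a,a'\in\mathcal X$, let $\osc(a,a')$ be the supremum of $|g(x,y)-g(a,a')|$ over $|x-a|\le\epsilon$ and $|y-a'|\le\epsilon$. By \eqref{round}, outside an event of probability at most $C\epsilon$,
\[
\osc(\hat X_i,\hat X')\le2\sup\bigl\{|g(x,y)-g(X_i,X')|:|(x,y)-(X_i,X')|\le3\epsilon\bigr\}.
\]
As $X_i$ and $X'$ are independent, the variation condition for $h_2$ yields $E\osc(\hat X_i,\hat X')\le C\epsilon$. By \eqref{decouple}, also $E\osc(\hat X_i,\hat X_j)\le C\epsilon$. Using \eqref{round} again, we get
\[
\|g(X_i,X_j)-g(\hat X_i,\hat X_j)\|_1+\|g(X_i,X')-g(\hat X_i,\hat X')\|_1\le C\epsilon.
\]
This argument used only $j-i\ge3m$. Hence $W=g(\hat X_{i'},\hat X_{j'})$ likewise satisfies $\|g(X_{i'},X_{j'})-W\|_1\le C\epsilon$.

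Write $\approx$ for equality up to $C\epsilon$. Rounding, applying \eqref{decouple}, and undoing the rounding, we find
\[
Eg(X_i,X_j)g(X_{i'},X_{j'})\approx Eg(\hat X_i,\hat X_j)W\approx Eg(\hat X_i,\hat X')W\approx Eg(X_i,X')W.
\]
The last expectation is zero, because $Eg(x,X')=0$ for every $x$.
\end{proof}

\begin{prop}\label{degenerate}
Almost surely, $\|n(U_n-U)-S_n\|_\infty=O(n^{1/2-\gamma/7})$.
\end{prop}

\begin{proof}
Let $N=2^b\ge4$ and fix $t$. For each power of two $\Lambda<N$, consider the band of pairs $1\le i<j\le N$ with $\Lambda\le j-i<2\Lambda$. It contains at most $N\Lambda$ pairs. For two pairs in this band, Lemma \ref{pairs} and $|h_2|\le2$ give
\[
|Eh_2(X_i,X_j,t)h_2(X_{i'},X_{j'},t)|\le C\Lambda^{-2}+C\bigl(1+\max\{|i-i'|,|j-j'|\}\bigr)^{-2}.
\]
The sum of this bound over all $(i',j')$ in the band is at most $C(N/\Lambda+b)$. If $H\subset\{1,\dots,N\}$, at most $|H|\Lambda$ pairs of the band have $j\in H$. So the sum of $h_2(X_i,X_j,t)$ over these pairs has second moment at most $C|H|Nb$. Adding the $b$ bands by Minkowski's inequality gives
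\[
\Bigl\|\sum_{j\in H}\sum_{i<j}h_2(X_i,X_j,t)\Bigr\|_2\le C(|H|N)^{1/2}b^{3/2}.
\]
By Lemma \ref{dyadic} with $q=2$, it follows that $\|\max_{n\le N}|Q_n(t)|\|_2\le CNb^{5/2}$.

Now let $d=\lceil N^{2/3}\rceil$ and $N/2<n\le N$. Since $U_n$ and $U$ are non-decreasing, comparing $t$ with its two neighbours in $\T_d$ and using \eqref{hoeffding} shows that
\[
\|n(U_n-U)-S_n\|_\infty\le\frac CN\max_{t\in\T_d}|Q_n(t)|+\frac Nd+\omega(S_n,N^{-2/3}).
\]
By the bound just proved and Lemma \ref{modulus}, the maximum over $n$ of the right-hand side has $L^2$ norm at most
\[
C\bigl(d^{1/2}b^{5/2}+N^{1/3}+N^{1/2-\gamma/6}\bigr)\le CN^{1/2-\gamma/6}b^{5/2}.
\]
Markov's inequality and the Borel--Cantelli lemma along $N=2^b$ finish the proof.
\end{proof}

\section{Proof of Main Results}

\begin{proof}[Proof of Theorem \ref{t1}]
By Proposition \ref{degenerate}, $\max_{j\le n}\|j(U_j-U)-S_j\|_\infty=O(n^{1/2-\gamma/7})$ almost surely. Since $\gamma/7>1/606$, the theorem follows from Proposition \ref{linear}.
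\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $\delta_n=(n^{-1}\log n)^{1/2}$ and $r_n=n^{-1/2-\gamma/8}\log^{1/2}n$. For $N=2^b$ and $N^{-2/3}\le\delta\le1$, Lemma \ref{modulus} gives
\[
P\Bigl(\max_{n\le N}\omega(S_n,\delta)>N^{1/2}\delta^{\gamma/4}b^{1/3}\Bigr)\le Cb^{-4/3}.
\]
Apply the Borel--Cantelli lemma with $\delta=1$ and with $\delta=2\delta_N$, and then use Proposition \ref{degenerate}. As $\gamma/8+1/3<1/2$, we obtain that almost surely
\begin{equation}\label{twobounds}
\|U_n-U\|_\infty=O(n^{-1/2}\log^{1/3}n),\qquad\omega(U_n-U,\delta_n)=o(r_n).
\end{equation}
Fix an outcome for which \eqref{twobounds} holds. The following estimates are uniform in $p\in I$. Put
\[
t^\pm=t_p+\frac{p-U_n(t_p)}{u(t_p)}\pm r_n.
\]
Then $t^\pm-t_p=O(n^{-1/2}\log^{1/3}n)$. So for large $n$ we have $t^\pm\in[C_1,C_2]$ and $|U(t^\pm)-p|\le\delta_n$, and moreover $|t^\pm-t_p|^{5/4}=o(r_n)$. By \eqref{twobounds} and Assumption \ref{a3},
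\[
U_n(t^\pm)=U_n(t_p)+u(t_p)(t^\pm-t_p)+o(r_n)=p\pm u(t_p)r_n+o(r_n).
\]
Hence $U_n(t^-)<p<U_n(t^+)$ for all large $n$. This implies $t^-\le U_n^{-1}(p)\le t^+$, that is, $|R_n(p)|\le r_n$. For each fixed $j$, $\sup_{p\in I}|R_j(p)|$ is finite, and $nr_n$ increases to infinity. Therefore $\max_{j\le n}\sup_{p\in I}j|R_j(p)|=O(nr_n)$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
The process $K'(p,s)=-K(t_p,s)/u(t_p)$ has the stated covariance. With $j=\lfloor ns\rfloor$,
\[
j\bigl(U_j^{-1}(p)-t_p\bigr)-K'(p,ns)=jR_j(p)-\frac{j(U_j(t_p)-U(t_p))-K(t_p,ns)}{u(t_p)}.
\]
Theorems \ref{t2} and \ref{t1} bound the two terms on the right.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
The process $s\mapsto T(K'(\cdot,s))$ is continuous, centered and Gaussian, with covariance $\sigma^2\min\{s,s'\}$. It therefore equals $\sigma B$ for a standard Brownian motion $B$, which is arbitrary if $\sigma=0$. Since $T$ is linear and $|T(f)|\le|\mu|(I)\sup_I|f|$, the assertion follows from Theorem \ref{t3}.
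\end{proof}

{\small
\begin{thebibliography}{99}
\bibitem{baha}{\scshape R.R. Bahadur}, A note on quantiles in large samples, {\slshape Ann. Math. Statist.} {\bfseries 37} (1966) 577--580.
\bibitem{berk}{\scshape I. Berkes, W. Philipp}, An almost sure invariance principle for the empirical distribution function of mixing random variables, {\slshape Z. Wahrsch. Verw. Gebiete} {\bfseries 41} (1977) 115--137.
\bibitem{boro}{\scshape S. Borovkova, R. Burton, H. Dehling}, Limit theorems for functionals of mixing processes with applications to $U$-statistics and dimension estimation, {\slshape Trans. Amer. Math. Soc.} {\bfseries 353} (2001) 4261--4318.
\bibitem{brad}{\scshape R.C. Bradley}, Approximation theorems for strongly mixing random variables, {\slshape Michigan Math. J.} {\bfseries 30} (1983) 69--81.
\bibitem{dmr}{\scshape J. Dedecker, F. Merlev\`ede, E. Rio}, Strong approximation results for the empirical process of stationary sequences, {\slshape Ann. Probab.} {\bfseries 41} (2013) 3658--3696.
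\bibitem{ddp}{\scshape H. Dehling, M. Denker, W. Philipp}, The almost sure invariance principle for the empirical process of $U$-statistic structure, {\slshape Ann. Inst. H. Poincar\'e Probab. Statist.} {\bfseries 23} (1987) 121--134.
\bibitem{dw1}{\scshape H. Dehling, M. Wendler}, Central limit theorem and the bootstrap for $U$-statistics of strongly mixing data, {\slshape J. Multivariate Anal.} {\bfseries 101} (2010) 126--137.
\bibitem{dw2}{\scshape H. Dehling, M. Wendler}, Law of the iterated logarithm for $U$-statistics of weakly dependent observations, in: {\slshape Dependence in Probability, Analysis and Number Theory}, Kendrick Press (2010); arXiv:0911.1200.
\bibitem{denk}{\scshape M. Denker, G. Keller}, Rigorous statistical procedures for data from dynamical systems, {\slshape J. Stat. Phys.} {\bfseries 44} (1986) 67--93.
\bibitem{douk}{\scshape P. Doukhan, S. Louhichi}, A new weak dependence condition and applications to moment inequalities, {\slshape Stochastic Process. Appl.} {\bfseries 84} (1999) 313--342.
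\bibitem{dudl}{\scshape R.M. Dudley}, {\slshape Real Analysis and Probability}, Cambridge University Press (2002).
\bibitem{fisc}{\scshape S. Fischer}, Generalized linear statistics for near epoch dependent processes with application to EGARCH-processes, arXiv:1705.04545.
\bibitem{ffw}{\scshape S. Fischer, R. Fried, M. Wendler}, Multivariate generalized linear-statistics of short range dependent data, arXiv:1412.0379.
\bibitem{gord}{\scshape M.I. Gordin}, The central limit theorem for stationary processes, {\slshape Soviet Math. Dokl.} {\bfseries 10} (1969) 1174--1176.
\bibitem{hoef}{\scshape W. Hoeffding}, A class of statistics with asymptotically normal distribution, {\slshape Ann. Math. Statist.} {\bfseries 19} (1948) 293--325.
\bibitem{ibra}{\scshape I.A. Ibragimov}, Some limit theorems for stationary processes, {\slshape Theory Probab. Appl.} {\bfseries 7} (1962) 349--382.
\bibitem{kief}{\scshape J. Kiefer}, Skorohod embedding of multivariate RV's, and the sample DF, {\slshape Z. Wahrsch. Verw. Gebiete} {\bfseries 24} (1972) 1--35.
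\bibitem{rous}{\scshape P.J. Rousseeuw, C. Croux}, Alternatives to the median absolute deviation, {\slshape J. Amer. Statist. Assoc.} {\bfseries 88} (1993) 1273--1283.
\bibitem{serf}{\scshape R.J. Serfling}, Generalized L-, M-, and R-statistics, {\slshape Ann. Statist.} {\bfseries 12} (1984) 76--86.
\bibitem{szar}{\scshape S.J. Szarek}, On the best constants in the Khinchin inequality, {\slshape Studia Math.} {\bfseries 58} (1976) 197--208.
\bibitem{wen2}{\scshape M. Wendler}, Bahadur representation for $U$-quantiles of dependent data, {\slshape J. Multivariate Anal.} {\bfseries 102} (2011) 1064--1079.
\bibitem{wend}{\scshape M. Wendler}, $U$-processes, $U$-quantile processes and generalized linear statistics of dependent data, arXiv:1009.5337.
\bibitem{yosh}{\scshape K. Yoshihara}, Limiting behavior of $U$-statistics for stationary, absolutely regular processes, {\slshape Z. Wahrsch. Verw. Gebiete} {\bfseries 35} (1976) 237--252.
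\bibitem{yos2}{\scshape K. Yoshihara}, Note on an almost sure invariance principle for some empirical processes, {\slshape Yokohama Math. J.} {\bfseries 27} (1979) 105--110.
\bibitem{yuri}{\scshape V.V. Yurinskii}, On the error of the Gaussian approximation for convolutions, {\slshape Theory Probab. Appl.} {\bfseries 22} (1977) 236--247.
\end{thebibliography}
}

\end{document}
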